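\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ex}{\mathcal E}
\newcommand{\He}{\mathcal I}
\newcommand{\Ti}{\mathcal T}
\newcommand{\Di}{\mathcal D}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Gs}{\mathcal G}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} (#2)}

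\begin{document}

\title{Stability and Eventual Regularity of the Volume Preserving\\ Mean Curvature Flow in the Flat Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, in every dimension, a smooth local minimizer $E$ of the perimeter in the flat torus $\T^N$ is stable for the volume preserving mean curvature flow, in a neighbourhood defined only through measure and perimeter. Flat flows issuing from this neighbourhood are smooth after a prescribed short time and converge to a critical set. If $E$ is strictly stable, the limit is a translate of $E$ and the rate is exponential. The discrete flows converge as well, with $L^1$ bounds that do not depend on the time step. An intermediate result is a \L ojasiewicz--Simon inequality for sets of finite perimeter. It also implies that for $N\le7$ the discrete flow converges from every initial set.
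\end{abstract}

\tableofcontents

\section{Introduction}

A family of sets $E_t\subset\T^N$ evolves by \emph{volume preserving mean curvature flow} if its outer normal velocity is
\begin{equation}\label{flow}
v_t=\overline H_{E_t}-H_{E_t}\quad\text{on }\bd E_t,
\end{equation}
where $H$ is the mean curvature and $\overline H$ its average. This is formally the $L^2$ gradient flow of the perimeter at fixed volume, and it is a basic model for coarsening.

Solutions may become singular, and they obey no comparison principle. Global weak solutions are obtained from the minimizing movements of \cite{ATW,LS}, adapted to the constraint in \cite{MSS,MPS,Jul}. Given $h>0$ and $E_h^0=E_0$, a \emph{discrete flow} is any sequence such that
\begin{equation}\label{scheme}
E_h^{k}\in\operatorname{argmin}\Big\{P(F)+\frac1h\int_{F\triangle E_h^{k-1}}\dist_{\bd E_h^{k-1}}\ud x\ :\ |F|=|E_0|\Big\},\qquad k\ge1 .
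\end{equation}
We set $E_h(t)=E_h^{\lfloor t/h\rfloor}$. A \emph{flat flow} is a family $E(t)$ such that, along some sequence $h_i\to0$, $E_{h_i}(t)\to E(t)$ in $L^1$ for all $t>0$.

Classical solutions converge when the initial set is convex \cite{Hui} or nearly spherical \cite{ES}. In the torus, they converge when the initial set is close to a strictly stable set in $H^3$, for $N=3,4$ \cite{Nii}, or in $C^{1,1}$, for every $N$ \cite{DDKK}. For fixed $h$, discrete flows in $\R^N$ converge to unions of balls \cite{MPS}.

Our starting point is the paper of De Gennaro and Kubin \cite{DK}. They consider a strictly stable set $E\subset\T^N$ and initial sets of the same volume, contained in the $\delta^*$-neighbourhood $(E)_{\delta^*}$ of $E$. They prove that for small $h$ the discrete flow tends to a translate of $E$ exponentially fast. The rate obtained depends on $h$. So does the radius $\delta^*$ given by the proof, which is at most of order $h$. (The statement of \cite[Theorem 1.1]{DK} lists only the dependence on $E$, but Proposition \ref{sharp} below shows that the dependence on $h$ cannot be avoided.) The result therefore gives no information on flat flows.

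For flat flows with rough initial data, convergence has been obtained in $\R^2$ \cite{JMPS}, in $\T^2$ \cite{ADK} and in $\R^3$ \cite{JN,JMOS}. Arya, Jeon and Julin \cite{AJJ} proved that in $\R^2$ and $\R^3$ a flat flow converging to a ball is eventually smooth. They exclude multiple sheets through the Li--Yau inequality and point out that this does not extend to higher dimensions. De Gennaro and Stuvard \cite{DS} have shown that for $N\le7$ the unconstrained scheme produces Brakke flows; no such formulation is used here.

Our main result holds in all dimensions, and strict stability is needed only to identify the limit and to make the rate exponential. The definitions are in Section \ref{sec:prel}; in particular $E_u$ is the normal deformation of $E$ by $u$. Throughout, for a suitable $c>0$,
\[
\Ra(t)=e^{-ct}\quad\text{if $E$ is strictly stable},\qquad \Ra(t)=(1+t)^{-c}\quad\text{otherwise}.
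\]

\begin{theorem}\label{thm:flat}
Let $N\ge2$ and let $E\subset\T^N$ be a smooth local minimizer of the perimeter. For all $\eps,t_0>0$ there exists $\delta>0$ with the following property. If
\begin{equation}\label{hyp}
|E_0|=|E|,\qquad |\overline{E_0}\setminus E|<\delta,\qquad P(E_0)\le P(E)+\delta,
\end{equation}
then every flat flow starting from $E_0$ satisfies $|E(t)\triangle E|\le\eps$ for all $t>0$, and for $t\ge t_0$ it is a smooth solution $E(t)=E_{u(t)}$ of \eqref{flow}. Moreover, there is a regular critical set $E_\infty=E_{u_\infty}$ with $P(E_\infty)=P(E)$ such that
\[
\|u(t)-u_\infty\|_{C^j(\bd E)}\le C_j\,\Ra(t)^{1/2}\qquad\text{for all }j\in\mathbb N,\ t\ge t_0 .
\]
If $E$ is strictly stable, then $E_\infty$ is a translate of $E$.
\end{theorem}

When $|\bd E_0|=0$, condition \eqref{hyp} just says that $E_0$ is close to $E$ in $L^1$ and has almost the same perimeter. Thus $E_0$ may have any topology, long tentacles, and components far from $E$. The corresponding result for the scheme is the following.

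\begin{theorem}\label{thm:discrete}
Let $E$ be as above. For every $\eps>0$ there exist $\delta,h^*>0$ with the following property. Let $h\le h^*$, $|E_0|=|E|$, and assume one of the conditions
\begin{itemize}
\item[a)] $|(E_0)_{\sqrt h}\setminus E|\le\delta$ and $P(E_0)\le P(E)+\delta$;
\item[b)] $E_0\subset(E)_{\delta\sqrt h}$.
\end{itemize}
Then every discrete flow starting from $E_0$ converges in $C^j$, for every $j$, to a regular critical set $E_\infty$ with $P(E_\infty)=P(E)$. For all $k\ge1$,
\[
|E_h^k\triangle E|\le\eps,\qquad |E_h^k\triangle E_\infty|+|P(E_h^k)-P(E)|\le C\,\Ra(kh),
\]
where $C$ and $c$ depend only on $E$. If $E$ is strictly stable, then $E_\infty$ is a translate of $E$ and the convergence in $C^j$ is exponential.
\end{theorem}

The hypotheses are sharp in three respects, as we show in Subsection \ref{sec:hyp}. The order $\sqrt h$ in b) is optimal. The perimeter bound cannot be removed from \eqref{hyp} or from a). Finally, a regular critical set that is not a local minimizer is unstable.

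For arbitrary initial sets, convergence of the discrete flow was proved in \cite{DK} for $N=2$, using the classification of the critical sets. We do not need a classification.

\begin{theorem}\label{thm:global}
Let $2\le N\le7$, $h>0$, and let $E_0\subset\T^N$ be measurable with $0<|E_0|<1$. Then every discrete flow starting from $E_0$ converges in $C^j$, for every $j$, to a regular critical set, at least at an algebraic rate. The same holds for $N\ge8$ if one $L^1$ limit point of the flow has smooth boundary.
\end{theorem}

We leave two questions open. We do not know whether convergence holds for $N\ge8$ when all limit points are singular. Also, our $C^j$ bounds for discrete flows, unlike the $L^1$ bounds, are not uniform in $h$.

\subsection{Comments about the proofs}

Theorems \ref{thm:discrete} and \ref{thm:global} rest on an Alexandrov-type estimate in which the set is not assumed to be a graph.

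\begin{theorem}\label{thm:LS}
Let $E\subset\T^N$ be a regular critical set. There exist $\delta_0,C>0$ and $\theta\in(0,1/2]$ such that, for every set of finite perimeter $F$ with
\begin{equation}\label{near}
|F|=|E|,\qquad|F\triangle E|\le\delta_0,\qquad P(F)\le P(E)+\delta_0,\qquad H_F\in L^2(\bd^*F),
\end{equation}
and for every $\lambda\in\R$, we have
\[
|P(F)-P(E)|^{1-\theta}\le C\|H_F-\lambda\|_{L^2(\bd^*F)} .
\]
If $E$ is strictly stable, then $\theta=1/2$ and $\min_x|(F+x)\triangle E|\le C\|H_F-\lambda\|_{L^2(\bd^*F)}$.
\end{theorem}

For small graphs, estimates of this kind go back to Simon \cite{Sim}; see \cite{MPS,DK} for the strictly stable case. Without a graph assumption they are proved in \cite{JMPS,ADK,JMOS} in dimensions two and three. Figalli and Zhang \cite{FZ} treat $C^1$ sets close to a ball in every dimension.

The difficulty is that a small $L^2$ norm of $H_F-\lambda$ does not make $\bd F$ a graph when $N$ is large. One has to bound the area of the sheets that point in the wrong direction. We do this in Proposition \ref{cacc}, which plays the role of Brakke's ``popping soap film'' lemma \cite{Bra,KT}. It is phrased through a relative energy, as in \cite{Lau}. Its proof uses a weak-$L^1$ estimate, in the spirit of Allard's constancy lemma \cite{All86} and of \cite{DDG}. A finite dimensional reduction as in \cite{Sim} then gives Theorem \ref{thm:LS}, and convergence follows by the argument of \cite{AB} for proximal algorithms.

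Smoothness of flat flows comes from an $\eps$-regularity theorem, Theorem \ref{epsreg}. Suppose that the discrete flow is within distance $\omega$ of a classical solution. By Proposition \ref{cacc}, at some nearby time its boundary consists of one sheet over most of the reference surface, plus pieces of very small area. These pieces disappear by a discrete version of Brakke's clearing-out lemma. Barriers built from the heat equation then place the flow within distance $\omega^{1+c}$ of another classical solution, and we iterate. Comparison arguments for this scheme were used in \cite{JN2,AJJ}, and in \cite{AJJ} the Lagrange multiplier is cancelled by a vertical motion. Here its leading contribution drops out because we estimate only the gap between two barriers.

\section{Preliminaries}\label{sec:prel}

We put $n=N-1$ and identify a measurable set with its points of density one. We write
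\[
(F)_r=\{\dist_F\le r\},\qquad \sd_F=\dist_F-\dist_{F^c},
\]
so that $|\sd_F|=\dist_{\bd F}$. For a set of finite perimeter, $\mu_F$ is the restriction of $\Ha^n$ to $\bd^*F$ and $\nu_F$ is the outer normal. A function $H_F$ is the mean curvature of $F$ if
\begin{equation}\label{firstvar}
\int\dv_\tau X\ud\mu_F=\int H_F\,X\cdot\nu_F\ud\mu_F\qquad\text{for all }X\in C^1(\T^N;\R^N).
\end{equation}
If $E$ is smooth and $u$ is small, $E_u$ is the set close to $E$ with boundary $\{y+u(y)\nu_E(y):y\in\bd E\}$.

\begin{defin}
A set $E$ with $0<|E|<1$ is a \emph{regular critical set} if $\bd E$ is smooth and $H_E$ is constant. Such a set is a \emph{smooth local minimizer} if there is $\sigma>0$ such that $P(F)\ge P(E)$ whenever $|F|=|E|$ and $|F\triangle E|\le\sigma$. It is \emph{strictly stable} if
\[
Q(u)=\int_{\bd E}\big(|\nabla u|^2-|B_E|^2u^2\big)\ud\Ha^n>0
\]
for every nonzero $u\in H^1(\bd E)$ that is $L^2$-orthogonal to the constants and to $T(\bd E)=\{x\cdot\nu_E:x\in\R^N\}$. Here $B_E$ is the second fundamental form.
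\end{defin}

The Jacobi operator $L=-\Delta-|B_E|^2$ vanishes on $T(\bd E)$. Hence, for a strictly stable set, $Q\ge0$ on functions of zero mean, with equality only on $T(\bd E)$. Strictly stable sets are local minimizers, by the following result.

\begin{theorem}[{\cite[Corollary 1.2]{AFM}}]\label{AFM}
If $E$ is strictly stable, there are $\sigma,C>0$ such that $\min_x|(F+x)\triangle E|^2\le C(P(F)-P(E))$ whenever $|F|=|E|$ and $|F\triangle E|\le\sigma$.
\end{theorem}

A set $F$ is a \emph{$(\Lambda,r)$-minimizer} if $P(F)\le P(F')+\Lambda|F\triangle F'|$ whenever $F\triangle F'$ lies in a ball of radius $r$. We use the following facts, see \cite[Part III]{Mag}.
\begin{itemize}
\item Such sets satisfy volume and perimeter density estimates at scales below $\min\{r,1/\Lambda\}$.
\item $\bd^*F$ is relatively open in $\bd F$ and of class $C^{1,\alpha}$, and it equals $\bd F$ if $N\le7$. It contains every point at which $\bd F$ is touched from one side by a $C^1$ hypersurface, because a minimizing cone contained in a half-space is a half-space.
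\item For fixed $\Lambda,r$ these sets are compact in $L^1$, with convergence of the perimeters. The convergence is in $C^{1,\alpha}$ if the limit is smooth.
\end{itemize}

The Michael--Simon inequality \cite{MiS}, \cite[Section 7]{All72} bounds the $L^{n/(n-1)}(\mu_F)$ norm (the $L^\infty$ norm if $n=1$) of a $C^1$ function $\varphi\ge0$ by a constant times the last integral below. Together with H\"older's inequality it gives
\begin{equation}\label{MS}
\int\varphi^{1+1/n}\ud\mu_F\le C\Big(\int\varphi\ud\mu_F\Big)^{1/n}\int\big(|\nabla_\tau\varphi|+(1+|H_F|)\varphi\big)\ud\mu_F .
\end{equation}

From now on $E$ is a regular critical set, $m=|E|$, and $\|\cdot\|_*$ is the norm of $C^{6,1/2}(\bd E)$. We need the standard local theory of \eqref{flow} near the stationary solution $E$. It follows from parabolic Schauder estimates and the implicit function theorem, see \cite{ES,Lun}.

\begin{prop}\label{classical}
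There is $c_0>0$ such that, if $\|u_0\|_*\le c_0$, then \eqref{flow} has a unique classical solution $E_{u(t)}$, $t\in[0,1]$, with $u(0)=u_0$. It is smooth for $t>0$ and uniformly bounded in the parabolic H\"older space $C^{13/2,13/4}$. Any two such solutions satisfy
\begin{equation}\label{dep}
\|u(t)-\tilde u(t)\|_*\le C\|u_0-\tilde u_0\|_*,\qquad \|u(t)\|_{C^j}\le C_jt^{-(j-6)/2}\quad(j\ge7).
\end{equation}
\end{prop}

Let $\Gs=\{E_u:\|u\|_*\le c_0\}$; we will decrease $c_0$ when needed. For $G\in\Gs$ we write $d=\sd_G$, and $\pi$ is the nearest point projection onto $\bd G$. We fix $r_0\in(0,1/4)$ such that, on $\{|d|\le3r_0\}$ and uniformly in $G\in\Gs$, the function $d$ is bounded in $C^6$ and $r_0|\nabla^2d|\le1/(10N)$. Let $\vartheta$ be a smooth odd function with $0\le\vartheta'\le1$, $\vartheta(t)=t$ for $|t|\le r_0$, and $\vartheta'(t)=0$ for $|t|\ge2r_0$. We set
\[
\bar d=\vartheta(d),\qquad\xi=\nabla\bar d,\qquad U=\{|d|<r_0\}.
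\]

\section{An Alexandrov-type estimate for sets of finite perimeter}\label{sec:static}

In this section $G\in\Gs$, $P(F)\le P(E)+1$, $\mu=\mu_F$ and $\nu=\nu_F$. Constants depend only on $E$. In $U$ we let $\nu^\tau=\nu-(\nu\cdot\nabla d)\nabla d$. We put $\ee=1-\xi\cdot\nu+\bar d^{\,2}$ and define
\[
\Ex=\Ex(F|G)=\int\ee\ud\mu,\qquad\He=\int\bar d^{\,2}\ud\mu,\qquad\Ti=\int_U|\nu^\tau|^2\ud\mu .
\]
Then $|\nu^\tau|^2\le2\ee$ and $\He\le\Ex$. Any bounded integrand contributes $O(\He)$ outside $U$.

The \emph{fibre} over $y\in\bd G$ is the segment $\{y+t\nu_G(y):|t|<r_0\}$. We define the height function
\[
v(y)=\int_{-r_0}^{r_0}(\chi_F-\chi_G)(y+t\nu_G(y))\ud t .
\]
We denote by $\beta$ the density, with respect to $\Ha^n$ on $\bd G$, of the push-forward under $\pi$ of the measure $\chi_U(\nu\cdot\nabla d)_-\,\mu$. It exists by the area formula.

\begin{lemma}\label{basic}
There is $\eps_0>0$ such that the following hold.
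\begin{itemize}
\item[i)] $\Ex\le2(P(F)-P(G))+C|F\triangle G|$.
\item[ii)] If $|F\triangle G|\le\eps_0$, then $|F\triangle G|^2\le C\int_{F\triangle G}|\bar d|\le C\He$.
\item[iii)] $\Ha^n(\{\beta\ne0\})\le2\Ex$ and $|Dv|(\bd G)\le C\Ex^{1/2}$. Moreover, there is $S\subset U$ such that
\[
\mu(S^c)\le C\Ex,\qquad d=v\circ\pi\ \text{ on }S,\qquad\pi_\#(\chi_S\mu)\le C\Ha^n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
i) The field $X=(1-\bar d^{\,2})\xi$ equals $\nu_G$ on $\bd G$, and $\ee\le2(1-X\cdot\nu)$. The divergence theorem gives $\int(1-X\cdot\nu)\ud\mu=P(F)-P(G)-\int(\chi_F-\chi_G)\dv X$.

ii) Let $I=\int_{F\triangle G}|\bar d|$ and $w=\bar d^{\,2}\chi_{F\triangle G}$. The field $\bar d^{\,2}\xi$ vanishes on $\bd G$ and has divergence $2\bar d+O(\bar d^{\,2})$. Hence $2I\le\He+C\int w$. Since $|Dw|(\T^N)\le\He+2I$, the Sobolev inequality gives
\[
\int w\le C|F\triangle G|^{1/N}\Big(\He+I+\int w\Big).
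\]
For small $\eps_0$ we obtain $I\le C\He$. The first inequality follows from $|F\triangle G|\le Cs+I/s$, which holds for $s\le r_0$.

iii) We use the slicing theory of $BV$ functions \cite[Section 3.11]{AFP} in the coordinates $(y,t)$. Almost every fibre meets $\bd^*F$ at finitely many points, at which the sign of $\nu\cdot\nabla d$ alternates. Call these points forward or backward according to that sign. The volume element $\mathcal J(y,t)$ lies in $[1/2,2]$, and the Jacobian of $\pi$ along $\bd^*F$ is $|\nu\cdot\nabla d|/\mathcal J$. So $\beta(y)$ is the sum of $\mathcal J$ over the backward points of the fibre. As $\int\beta\le\Ex$, the first claim follows. Next, $|Dv|(\bd G)\le C\int_U|\nu^\tau|\ud\mu\le C\Ex^{1/2}$.

Let $S$ consist of the points with $\nu\cdot\nabla d\ge1/2$ that lie on fibres as above having no backward point. Such a point is the only one on its fibre. Thus $d=v\circ\pi$ on $S$, and $\pi_\#(\chi_S\mu)\le4\Ha^n$. A fibre with $b\ge1$ backward points has at most $2b$ forward points. Hence the other points of $U$ with $\nu\cdot\nabla d\ge1/2$ have measure at most $C\int\beta$. At all remaining points $\ee\ge c$.
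\end{proof}

The next lemma fails for $n\ge2$ if one tries to prove it through $L^1$ bounds for singular integrals. Weak-$L^1$ bounds suffice because $\beta$ vanishes on a large set.

\begin{lemma}\label{constancy}
Let $\Sigma$ be a connected component of $\bd G$. Let $0\le\beta\in L^1(\Sigma)$ satisfy $\Ha^n(\{\beta\neq0\})\le\frac14\Ha^n(\Sigma)$ and
\[
\Big|\int_\Sigma\beta\dv_\Sigma Y\Big|\le A\|Y\|_{C^1}
\]
for all tangent fields $Y$. Then $\int_\Sigma\beta\le CA$.
\end{lemma}

\begin{proof}
Pull back by the graph map and apply the Piola transform to $Y$. We may then assume that $\Sigma$ is a component of $\bd E$ and that $\beta$ vanishes on half of $\Sigma$. By the Hahn--Banach theorem there are measures $\sigma_0,\sigma_1$, of mass at most $CA$, such that
\[
\int\beta\dv Y=\int Y\cdot\mathrm d\sigma_0+\int\nabla Y:\mathrm d\sigma_1 .
\]
Taking $Y$ to be a gradient, and denoting by $\bar\beta$ the mean of $\beta$, we find
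\[
e^{s\Delta}\beta-\bar\beta=e^{s\Delta}\Delta^{-1}(\dv\dv\sigma_1-\dv\sigma_0).
\]
For $s\in(0,1]$ the operators on the right have smooth kernels and form a bounded family of pseudodifferential operators of order zero. They are therefore uniformly of weak type $(1,1)$, see \cite[Chapter XI]{Tay}. If $\bar\beta>0$, this gives
\[
\Ha^n(\{|e^{s\Delta}\beta-\bar\beta|>\bar\beta/2\})\le CA/\bar\beta .
\]
As $s\to0$ we have $e^{s\Delta}\beta\to\beta$ in $L^1$. So the lower limit of the left-hand side is at least $\Ha^n(\Sigma)/2$.
\end{proof}

\begin{prop}\label{cacc}
Let $f=H_F-\dv\xi\in L^2(\mu)$. If $\eps_0$ is small enough and $\Ex\le\eps_0$, then
\[
\Ex\le C\big(\He+\|f\|_{L^2(\mu)}^{3/2}\,\He^{1/4}\big).
\]
\end{prop}

\begin{proof}
Put $K=\|f\|_{L^2(\mu)}+\Ex^{1/2}$.

\step{1}{Tilt} Let $X=\bar d\,\xi$. In $U$ we have $\dv_\tau X=|\nu^\tau|^2+d\,\Delta d-d\,\nabla^2d(\nu^\tau,\nu^\tau)$. Therefore
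\[
\dv_\tau X-(\dv\xi)X\cdot\nu=|\nu^\tau|^2+O(|d|\ee)\quad\text{in }U,
\]
and \eqref{firstvar} gives
\begin{equation}\label{tilt}
\Ti\le C\int|\bar d|(|f|+\ee)\ud\mu+C\He\le CK\He^{1/2}.
\end{equation}

\step{2}{Backward sheets} Given a tangent field $Y$ on $\bd G$, define
\[
X(y+t\nu_G(y))=\vartheta'(t)\,(I+tB_G(y))Y(y).
\]
In the coordinates $(y,t)$ on $U$, this field is independent of $t$ and has no $t$-component. Hence, in $U$,
\[
X\cdot\nabla d=0,\qquad DX\,\nabla d=\nabla^2d\,X,\qquad\dv X=(\dv_{\bd G}Y)\circ\pi+O(|d|\,\|Y\|_\infty).
\]
Differentiating the first identity gives $(DX)^T\nabla d=-\nabla^2d\,X$. So the mixed terms in $\nu\cdot DX\,\nu$ cancel, and $\nu\cdot DX\,\nu=\nu^\tau\cdot DX\,\nu^\tau$ in $U$.

The field $(\dv X)\xi-(\dv\xi)X+D\xi\,X-DX\,\xi$ is the divergence of an antisymmetric matrix. Its flux through $\bd^*F$ is therefore zero. Combining this with \eqref{firstvar}, we get
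\[
\int\dv X\,(1-\xi\cdot\nu)\ud\mu=\int\big(\nu\cdot DX\,\nu+fX\cdot\nu+(D\xi\,X-DX\,\xi)\cdot\nu\big)\ud\mu .
\]
In $U$ the last term vanishes, $X\cdot\nu=X\cdot\nu^\tau$, and $1-\xi\cdot\nu=2(\nu\cdot\nabla d)_-+O(|\nu^\tau|^2)$. It follows that
\begin{align*}
\Big|\int_{\bd G}\beta\dv_{\bd G}Y\Big|&\le C\|Y\|_{C^1}\Big(\Ti+\He+\int|\bar d|\ee\ud\mu+\|f\|_{L^2(\mu)}(\Ti+\He)^{1/2}\Big)\\
&\le CK(\Ti+\He)^{1/2}\|Y\|_{C^1}.
\end{align*}
By Lemma \ref{basic} iii), Lemma \ref{constancy} applies on each component of $\bd G$. Using also \eqref{tilt}, we obtain
\[
\Ex\le2\int\beta+\Ti+C\He\le CK(\Ti+\He)^{1/2}\le CK^{3/2}\He^{1/4}.
\]
Young's inequality absorbs the term $\Ex^{3/4}\He^{1/4}$.
\end{proof}

We now choose the reference set $G$. Let $V$ be spanned by the eigenfunctions of $-\Delta$ on $\bd E$ with eigenvalue at most $1+\max|B_E|^2$. Then $Q(u)\ge\|u\|_{L^2}^2$ on $V^\perp$. Fix a basis $\phi=(\phi_0,\dots,\phi_p)$ of $V$ with $\phi_0=1$. Extend it smoothly to $\T^N$ so that $\phi_0\equiv1$ and each $\phi_j$ is constant along the normals near $\bd E$. For $a\in\R^p$, with the convention $a_0=0$, consider the system
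\begin{equation}\label{reduction}
H_{E_u}=\ell\cdot\phi\ \text{ on }\bd E_u,\qquad\int_{E_u}\phi_j-\int_E\phi_j=a_j\quad(0\le j\le p)
\end{equation}
in the unknowns $(u,\ell)\in C^{6,1/2}(\bd E)\times\R^{p+1}$. Its linearization at $u=0$, $\ell=(H_E,0,\dots,0)$ is
\[
(u,\ell)\mapsto\Big(Lu-\ell\cdot\phi,\ \int_{\bd E}u\phi\Big)\in C^{4,1/2}(\bd E)\times\R^{p+1}.
\]
This operator is Fredholm of index zero. It is injective, since an element of its kernel has $u\in V^\perp$ and $Q(u)=0$. The system is analytic in $(u,\ell)$, so for small $a$ it has a locally unique solution $(u(a),\ell(a))$, analytic in $a$. The sets $G_a=E_{u(a)}$ are smooth by elliptic regularity. The function $\mathsf P(a)=P(G_a)$ is analytic, and $\bd_j\mathsf P=\ell_j$ for $j\ge1$ by the first variation formula.

\begin{prop}\label{key}
There are $\delta_0,C>0$ with the following property. Let $F$ satisfy \eqref{near}, let $a_j=\int_F\phi_j-\int_E\phi_j$, and let $\kappa=\|H_F-\lambda\|_{L^2(\mu_F)}$ with $\lambda\in\R$. Then
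\[
\Ex(F|G_a)+|\nabla\mathsf P(a)|^2+|P(F)-\mathsf P(a)|\le C\kappa^2 .
\]
\end{prop}

\begin{proof}
Let $G=G_a$, $\ell=\ell(a)$, $b=(\lambda,0,\dots,0)-\ell$ and $\epsilon=\Ex^{1/2}+|b|$. We have $|\dv\xi-\ell\cdot\phi|\le C|\bar d|$ and $\int(\chi_F-\chi_G)\phi=0$. So, by Lemma \ref{basic} ii),
\[
|P(F)-P(G)|=\Big|\int(1-\xi\cdot\nu)\ud\mu+\int(\chi_F-\chi_G)(\dv\xi-\ell\cdot\phi)\Big|\le C\Ex .
\]
Also $|\nabla\mathsf P(a)|\le|b|$. It thus suffices to prove that $\epsilon\le C\kappa$.

Suppose not. Then there is a sequence, whose index we omit, along which $\delta_0\to0$ and $\kappa/\epsilon\to0$. Along it $G\to E$ in $C^{6}$, $\Ex\to0$ by Lemma \ref{basic} i), and $\|f\|_{L^2(\mu)}\le C\epsilon$.

\step{1}{The rescaled height tends to zero} We identify $\bd G$ with $\bd E$ through the graph map. By Lemma \ref{basic}, $v/\epsilon$ is bounded in $BV$. Passing to a subsequence, $v/\epsilon\to\hat v$ in $L^1(\bd E)$ and $b/\epsilon\to\hat b$. By Lemma \ref{basic} ii), for every $q\in C^1(\T^N)$,
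\begin{equation}\label{bulk}
\int(\chi_F-\chi_G)q=\int_{\bd G}vq+O(\|q\|_{C^1}\Ex).
\end{equation}
Taking $q=\phi_j$ shows that $\hat v\perp V$.

Given $\psi\in C^\infty(\bd E)$, put $\tilde\psi=\psi\circ\pi$, $X=\tilde\psi\xi$ and
\[
Z=(\dv\xi-\ell\cdot\phi)X-\vartheta'(d)\nabla\tilde\psi .
\]
In $U$ we have $\dv_\tau X=\tilde\psi\Delta d-(\nabla\tilde\psi\cdot\nu)(\nabla d\cdot\nu)-\tilde\psi\nabla^2d(\nu^\tau,\nu^\tau)$. Hence $\dv_\tau X-(\ell\cdot\phi)X\cdot\nu=Z\cdot\nu+O(\ee)$ everywhere. Since $Z$ is tangent to $\bd G$, \eqref{firstvar} yields
\[
\int(H_F-\lambda+b\cdot\phi)\,X\cdot\nu\ud\mu=\int(\chi_F-\chi_G)\dv Z+O(\Ex).
\]
The functions $\dv Z$ converge in $C^1$, and their limit equals $L\psi$ on $\bd E$. Dividing by $\epsilon$ and using \eqref{bulk}, we get
\[
\int_{\bd E}(\hat b\cdot\phi)\psi=\int_{\bd E}\hat v\,L\psi .
\]
So $\hat v$ is smooth and $L\hat v=\hat b\cdot\phi$. As $\hat v\perp V$, we have $Q(\hat v)=0$. Therefore $\hat v=0$ and $\hat b=0$.

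\step{2}{Contradiction} Lemma \ref{basic} iii) gives $\int|\bar d|\ud\mu\le C\|v\|_{L^1}+C\Ex=o(\epsilon)$. Inequality \eqref{MS} with $\varphi=\bar d^{\,2}$ gives
\[
\int|\bar d|^{2+2/n}\ud\mu\le C\He^{1/n}\int|\bar d|\big(\ee^{1/2}+|f|\big)\ud\mu\le C\epsilon^{2+2/n}.
\]
By interpolation, $\He=o(\epsilon^2)$. Proposition \ref{cacc} then gives $\Ex=o(\epsilon^2)$. Since also $b=o(\epsilon)$, this contradicts the definition of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LS}]
By \L ojasiewicz's inequality for analytic functions \cite{Loj}, there is $\theta\in(0,1/2]$ such that $|\mathsf P(a)-\mathsf P(0)|^{1-\theta}\le C|\nabla\mathsf P(a)|$ for small $a$. Proposition \ref{key} gives
\[
|P(F)-P(E)|\le C(\kappa^2+\kappa^{1/(1-\theta)}).
\]
This is the claim if $\kappa\le1$, and for $\kappa>1$ there is nothing to prove.

Let now $E$ be strictly stable. Differentiating \eqref{reduction}, we find $D^2\mathsf P(0)[a,a]=Q(\dot u)$, where $\dot u=Du(0)a$ has zero mean and depends injectively on $a$. Thus $\dim\ker D^2\mathsf P(0)\le\dim T(\bd E)$. On the other hand, each small translate $E+x$ solves \eqref{reduction} for some $a(x)$, which is a critical point of $\mathsf P$. The map $x\mapsto a(x)$ has rank $\dim T(\bd E)$ at $0$, because $T(\bd E)\cap V^\perp=\{0\}$. So $\mathsf P$ has a manifold of critical points through $0$ whose tangent space is $\ker D^2\mathsf P(0)$. By the Morse--Bott lemma we may take $\theta=1/2$. The last claim follows from Theorem \ref{AFM}.
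\end{proof}

\section{Uniform estimates on the discrete flow}\label{sec:disc}

\subsection{The incremental problem}

Let $\Di(F,E')=\int_{F\triangle E'}|\sd_{E'}|$, and let $P_h(E_0)\le P(E_0)$ be the minimum value in \eqref{scheme} for $k=1$. We assume that
\[
|E_0|=m\in(0,1),\qquad h\le\bar h,\qquad P_h(E_0)\le M .
\]
In this section the constants depend only on $N,m,M,\bar h$. We abbreviate
\[
E^k=E_h^k,\quad t_k=kh,\quad\mu_k=\mu_{E^k},\quad g_k=\sd_{E^{k-1}},\quad A_k=E^k\triangle E^{k-1},\quad\Di_k=\int_{A_k}|g_k|.
\]
By minimality,
\begin{equation}\label{diss}
P(E^1)+\frac{\Di_1}h\le M,\qquad P(E^k)+\frac{\Di_k}h\le P(E^{k-1})\quad(k\ge2).
\end{equation}
The following lemma lets us correct the volume of a competitor.

\begin{lemma}\label{deform}
Let $0<|E'|<1$, $P(F)\le M$ and $m/2\le|F|\le(1+m)/2$. There is a smooth deformation $F_s$ of $F$, defined for $|s|\le s_0=s_0(N,m,M)$, such that $\frac{\mathrm d}{\mathrm ds}|F_s|$ lies in $[1/2,2]$ and equals $1$ at $s=0$. The function $j(s)=P(F_s)+\frac1h\Di(F_s,E')$ satisfies
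\[
|j'(s)|\le C\Big(1+\frac{|F\triangle E'|+|s|}h\Big),\qquad\operatorname{Lip}(j')\le\frac Ch .
\]
\end{lemma}

\begin{proof}
The admissible sets $F$ form a compact subset of $L^1$, and no $\chi_F$ is constant. So we can choose a smooth field $X$ with $\int_F\dv X=1$ and $\|X\|_{C^2}\le C$. Let $F_s$ be the image of $F$ under the flow of $X$. Then $|F_s\triangle F_{s'}|\le C|s-s'|$, and the first two derivatives of $P(F_s)$ are bounded. Let $g=\sd_{E'}$. We have $\int_{E'}\dv(gX)=-\int_{\T^N}\dv(\dist_{(E')^c}X)=0$. Hence
\[
\frac{\mathrm d}{\mathrm ds}\Di(F_s,E')=\int_{F_s}\dv(gX)=\int(\chi_{F_s}-\chi_{E'})\dv(gX).
\]
Since $\dv(gX)$ is bounded, the claims follow.
\end{proof}

The next two statements adapt known estimates \cite{LS,MSS,Jul}. The first is proved in the Appendix. We set $\Lambda_k=1+|A_k|/h$.

\begin{prop}\label{regular}
For every $k\ge1$ the following hold.
\begin{itemize}
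\item[i)] $|g_k|\le C\sqrt h$ on $A_k\cup\bd E^k$.
\item[ii)] $E^k$ is a $(C/\sqrt h,c\sqrt h)$-minimizer. In particular, for $x\in\bd E^k$ and $r\le c\sqrt h$,
\[
\min\{|B_r(x)\cap E^k|,|B_r(x)\setminus E^k|\}\ge cr^N,\qquad cr^n\le\mu_k(B_r(x))\le Cr^n .
\]
\item[iii)] There is $\lambda_k\in\R$ with $|\lambda_k|\le C\min\{h^{-1/2},\Lambda_k\}$ such that $H_{E^k}=\lambda_k-g_k/h$. This holds in the sense of \eqref{firstvar}, and classically on $\bd^*E^k$.
\end{itemize}
\end{prop}

\begin{lemma}\label{weighted}
Let $\varphi\equiv1$, or let $\varphi=\varphi_r:=\exp(-\dist(\cdot,x_0)/r)$ with $r\ge\sqrt h$. Then
\begin{align}
h^2\int\varphi|H_{E^k}-\lambda_k|^2\ud\mu_k&\le C\int_{A_k}\varphi|g_k|&&(k\ge1),\label{w1}\\
\Big(\int_{A_k}\varphi\Big)^2&\le C\int\varphi\ud\mu_{k-1}\int_{A_k}\varphi|g_k|&&(k\ge2).\label{w2}
\end{align}
\end{lemma}

\begin{proof}
The values of $\varphi$ on a ball of radius $C\sqrt h$ are comparable. Let $x\in\bd E^k$ with $g_k(x)\ne0$, and let $B$ be the ball with centre $x$ and radius $c|g_k(x)|$. On $B$ the function $g_k$ is comparable to $g_k(x)$, so $B\cap A_k$ is either $B\cap E^k$ or $B\setminus E^k$. The density estimates give $\int_B\varphi g_k^2\ud\mu_k\le C\int_{B\cap A_k}\varphi|g_k|$. Besicovitch's covering theorem yields \eqref{w1}.

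For $s\le C\sqrt h$, cover $\{|g_k|\le s\}$ by balls $B_{3s}(x_i)$ with $x_i\in\bd E^{k-1}$ and with the balls $B_s(x_i)$ disjoint. The lower density bound for $\mu_{k-1}$ gives $\int_{A_k\cap\{|g_k|\le s\}}\varphi\le Cs\int\varphi\ud\mu_{k-1}$. By Proposition \ref{regular} i), this holds for all $s>0$. Add the bound $s^{-1}\int_{A_k}\varphi|g_k|$ for the rest of $A_k$, and optimize in $s$.
\end{proof}

Put $\kappa_k=\|H_{E^k}-\lambda_k\|_{L^2(\mu_k)}$. Taking $\varphi\equiv1$ we find
\begin{equation}\label{step}
h\kappa_k+|A_k|\le C\sqrt{\Di_k}\le C\sqrt{h\big(P(E^{k-1})-P(E^k)\big)}\qquad(k\ge2).
\end{equation}
Consequently, for $1\le k<l$,
\begin{equation}\label{sums}
|E^l\triangle E^k|\le C\sqrt{t_l-t_k},\qquad\sum_{j\ge2}h\kappa_j^2\le C,\qquad\sum_{j=k+1}^lh(\Lambda_j^2+\lambda_j^2)\le C(1+t_l-t_k).
\end{equation}

\subsection{Clearing out}

We show that a piece of boundary with small area at scale $r$ disappears in a time of order $r^2$. Exponential weights are convenient because a power of $\varphi_r$ is again such a weight, at a smaller scale. Let
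\[
\Theta_k(x_0,r)=r^{-n}\int\varphi_r\ud\mu_k .
\]

\begin{lemma}\label{clear}
There are $\eta,h_0>0$ with the following property. For $h\le h_0$ and $\sqrt h\le r\le1$ there is an integer $l=l(r,h)\in[0,Cr^2/h]$ such that, for all $k\ge1$ and $x_0\in\T^N$,
\[
\Theta_k(x_0,r)\le\eta\quad\Longrightarrow\quad x_0\notin\bd E^{k+l}.
\]
\end{lemma}

\begin{proof}
\step{1}{A weighted energy inequality} Let $j\ge2$, $\varphi=\varphi_r$, $O_s=\{\varphi>s\}$, and
\[
F=(E^j\setminus O_s)\cup(E^{j-1}\cap O_s).
\]
For almost every $s$,
\[
P(F)\le\mu_j(O_s^c)+\mu_{j-1}(O_s)+\Ha^n(A_j\cap\{\varphi=s\})\le C .
\]
Moreover, $F\triangle E^{j-1}=A_j\setminus O_s$ and $\big||F|-m\big|\le|A_j\cap O_s|\le C\sqrt h$. By Lemma \ref{deform}, with a larger $M$, we can restore the volume of $F$ at a cost of at most $C\Lambda_j|A_j\cap O_s|$. The minimality of $E^j$ then gives
\[
\mu_j(O_s)+\frac1h\int_{A_j\cap O_s}|g_j|\le\mu_{j-1}(O_s)+\Ha^n(A_j\cap\{\varphi=s\})+C\Lambda_j|A_j\cap O_s| .
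\]
We integrate in $s$, using the coarea formula and $|\nabla\varphi|\le\varphi/r$:
\[
\int\varphi\ud\mu_j+\frac1h\int_{A_j}\varphi|g_j|\le\int\varphi\ud\mu_{j-1}+C\Big(\frac1r+\Lambda_j\Big)\int_{A_j}\varphi .
\]
By \eqref{w2}, Young's inequality and \eqref{w1},
\begin{equation}\label{locen}
\int\varphi\ud\mu_j+ch\int\varphi|H_{E^j}-\lambda_j|^2\ud\mu_j\le\big(1+Ch(r^{-2}+\Lambda_j^2)\big)\int\varphi\ud\mu_{j-1}.
\end{equation}

\step{2}{Passing to a smaller scale} Let $r\ge2\sqrt h$, $r'=rn/(n+1)$, $k'=k+\lceil r^2/h\rceil$ and $I=\int\varphi_r\ud\mu_k$. By \eqref{locen} and \eqref{sums},
\[
\max_{k\le j\le k'}\int\varphi_r\ud\mu_j+\sum_{j=k+1}^{k'}h\int\varphi_rH_{E^j}^2\ud\mu_j\le CI .
\]
So for some $j\in(k,k']$ we have $\int\varphi_rH_{E^j}^2\ud\mu_j\le CI/r^2$. Now $\varphi_r^{1+1/n}=\varphi_{r'}$, and \eqref{MS}, applied to mollifications of $\varphi_r$, gives $\int\varphi_{r'}\ud\mu_j\le CI^{1+1/n}/r$. Using \eqref{locen} with the weight $\varphi_{r'}$ from $j$ to $k'$, we conclude that
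\[
\Theta_{k'}(x_0,r')\le C\,\Theta_k(x_0,r)^{1+1/n}.
\]
For small $\eta$, the bound $\Theta\le\eta$ is thus preserved. We iterate until the radius lies in $[\sqrt h,2\sqrt h)$. The total number $l$ of time steps depends only on $r$ and $h$, and it is at most $Cr^2/h$. At the final scale, the bound $\Theta_{k+l}\le\eta$ contradicts the lower density estimate if $x_0\in\bd E^{k+l}$ and $\eta$ is small.
\end{proof}

\section{Convergence of the discrete flow}

\subsection{Convergence near a regular critical set}

We keep the notation of Section \ref{sec:disc} and put $e_k=P(E^k)-P(E)$. Constants may now depend also on $E$.

\begin{prop}\label{conv}
Let $E$ be a regular critical set and let $\eps>0$ be small. There is $\delta>0$ with the following property. Suppose that for some $k_0\ge1$ we have $|E^{k_0}\triangle E|\le\delta$ and $0\le e_{k_0}\le\delta$, and that
\begin{equation}\label{above}
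e_{k+1}\ge0\quad\text{whenever }k\ge k_0\text{ and }|E^k\triangle E|\le\eps .
\end{equation}
Then there is a regular critical set $E_\infty$ with $P(E_\infty)=P(E)$ such that, for $k\ge k_0$,
\[
|E^k\triangle E|\le\eps,\qquad e_k+|E^k\triangle E_\infty|\le C\Ra(t_k-t_{k_0}).
\]
For large $k$ we have $E^k=(E_\infty)_{u_k}$ with $\|u_k\|_{C^j}\le C_{j,h}\Ra(t_k-t_{k_0})^{1/2}$.
\end{prop}

\begin{proof}
\step{1}{Finite length} Let $q_j=\sqrt{h(e_{j-1}-e_j)}$. Suppose that $|E^j\triangle E|\le\eps$ for $k_0\le j<l$. Then $e_j\ge0$ for $k_0\le j\le l$. Theorem \ref{thm:LS} and \eqref{step} give
\begin{equation}\label{KL}
e_j^{1-\theta}\le Cq_j/h\qquad(k_0<j<l).
\end{equation}
If $e_j>0$, concavity yields $e_j^\theta-e_{j+1}^\theta\ge\theta e_j^{\theta-1}(e_j-e_{j+1})\ge c\,q_{j+1}^2/q_j$. Hence
\[
q_{j+1}\le\tfrac12q_j+C(e_j^\theta-e_{j+1}^\theta).
\]
This also holds if $e_j=0$, since then $q_{j+1}=0$. Summing, we get for $k_0\le k<l$
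\begin{equation}\label{length}
|E^l\triangle E^k|\le C\sum_{j=k+1}^lq_j\le C(q_{k+1}+e_k^\theta)\le Ce_k^\theta .
\end{equation}
Thus $|E^l\triangle E|\le\delta+C\delta^\theta\le\eps$ for small $\delta$. By induction, \eqref{KL} and \eqref{length} hold for all $l$.

\step{2}{Rate} Inequality \eqref{KL} reads $e_{j-1}\ge e_j(1+ch\,e_j^{1-2\theta})$. For $\theta=1/2$ this is exponential decay in $t_j$. For $\theta<1/2$ it gives $e_j^{2\theta-1}-e_{j-1}^{2\theta-1}\ge ch$ as long as $e_j>0$, which is algebraic decay in $t_j$. By \eqref{length}, the sets converge in $L^1$ to some $E_\infty$ at the stated rate.

\step{3}{The limit} By \eqref{sums}, $\kappa_k\to0$. Apply Proposition \ref{key} to $F=E^k$, and let $a^k\to a^\infty$ be the corresponding parameters. Together with Lemma \ref{basic} ii), this shows that $E_\infty=G_{a^\infty}$, $\nabla\mathsf P(a^\infty)=0$ and $\mathsf P(a^\infty)=P(E)$. So $E_\infty$ is a regular critical set with the same perimeter as $E$.

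For fixed $h$ the sets $E^k$ are uniform almost minimizers. Hence $E^k=(E_\infty)_{u_k}$ for large $k$, and $u_k\to0$ in $C^{1,\alpha}$. The equation $H_{E^k}=\lambda_k-g_k/h$ has a uniformly Lipschitz right-hand side, so $u_k$ is bounded in $C^{2,\alpha}$. If $u_{k-1}$ is bounded in $C^{j,\alpha}$ with $j\ge2$, then so is $g_k$ in a fixed neighbourhood of $\bd E_\infty$. Schauder estimates then bound $u_k$ in $C^{j+2,\alpha}$. Thus $u_k$ is eventually bounded in every $C^j$, and we conclude by interpolation with the $L^1$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
We first check that in both cases
\begin{equation}\label{start}
|(E_0)_{\sqrt h}\setminus E|\le\delta,\qquad P_h(E_0)\le P(E)+C\delta .
\end{equation}
In case a) this is clear. In case b) the first inequality holds if $h^*$ is small. For the second, put $s=\delta\sqrt h$ and $g=\sd_{E_0}$, and note that $|(E)_s\setminus E_0|\le Cs$. By the coarea formula there is $t\in(0,\sqrt h)$ such that $\{g<t\}$ has finite perimeter and $\Ha^n(\{g=t\}\cap(E)_s)\le C\delta$. Consider
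\[
F=(E)_{s'}\cap\{g<t\},\qquad 0\le s'\le s .
\]
Its volume is at most $m$ for $s'=0$ and at least $m$ for $s'=s$, so we can choose $s'$ with $|F|=m$. We have $P(F)\le P(E)+C\delta$. Moreover, $|g|\le\sqrt h$ on $F\setminus E_0\subset(E)_s\setminus E_0$, and $|g|\le s$ on $E_0\setminus F\subset(E)_s\setminus E$. Hence $\Di(F,E_0)\le C\delta h$, which proves \eqref{start}.

We may now take $M=P(E)+1$ and $\bar h=1$. By \eqref{diss}, $|E^1\setminus(E_0)_{\sqrt h}|\le\Di_1/\sqrt h\le M\sqrt h$. Therefore
\[
|E^1\triangle E|=2|E^1\setminus E|\le2\delta+2M\sqrt h,\qquad e_1\le C\delta .
\]
We may assume $\eps\le\sigma/2$, where $\sigma$ is the radius of minimality of $E$. Since $|A_{k+1}|\le C\sqrt h$ for $k\ge1$, condition \eqref{above} and the bound $e_1\ge0$ hold if $\delta$ and $h^*$ are small. Proposition \ref{conv} applies with $k_0=1$. If $E$ is strictly stable, then $E_\infty$ is a translate of $E$ by Theorem \ref{AFM}.
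\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\bar h=h$ and $M=P_h(E_0)<\infty$. By Proposition \ref{regular}, a subsequence of $E^k$ converges in $L^1$ to an almost minimizer $E$, with convergence of the perimeters. The multipliers $\lambda_k$ are bounded and $\kappa_k\to0$. Passing to the limit in \eqref{firstvar} by Reshetnyak's continuity theorem, we see that $H_E$ is constant. If $N\le7$, then $\bd E$ is of class $C^{1,\alpha}$ and hence smooth. If $N\ge8$, we choose the subsequence so that $\bd E$ is smooth. Since $P(E^k)$ decreases to $P(E)$, we have $e_k\ge0$ for all $k\ge1$. Proposition \ref{conv} applies with $k_0$ a large index of the subsequence.
\end{proof}

\subsection{Some remarks on the hypotheses}\label{sec:hyp}

An example in \cite[Section 4.3]{DK} shows that for fixed $h$ closeness in $L^1$ and in perimeter is not enough. This is the reason for the enlarged set $(E_0)_{\sqrt h}$ in a). We now show that the perimeter bound is necessary and that the radius in b) has the optimal order.

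\begin{prop}\label{sharp}
Let $E=\{0<x_N<m\}$, which is strictly stable, and let $0<w\le\frac12\min\{m,1-m\}$. Put
\[
E_0=\{0<x_N<m-w\}\cup\{m<x_N<m+w\}.
\]
Then $|E_0|=|E|$ and $\overline{E_0}\subset(E)_w$. If $w\ge3\sqrt h$, the only discrete flow starting from $E_0$ is constant. In particular, so is the only flat flow.
\end{prop}

\begin{proof}
Let $g=\sd_{E_0}$ and $X=(1-4g^2/w^2)_+\nabla g$. The boundary planes are at least $w$ apart, so $X$ is Lipschitz. Moreover $|X|\le1$, $X=\nu_{E_0}$ on $\bd E_0$, and $|\dv X|\le8|g|/w^2$. For every $F$,
\[
P(F)\ge\int_F\dv X\ge P(E_0)-\frac8{w^2}\Di(F,E_0)\ge P(E_0)-\frac8{9h}\Di(F,E_0).
\]
So $E_0$ is the unique minimizer in \eqref{scheme}.
\end{proof}

Local minimality is necessary as well.

\begin{prop}
Let $E$ be a regular critical set that is not a local minimizer, and let $\delta_0$ be as in Theorem \ref{thm:LS}. For every $\delta>0$ there is a smooth set $E_0$ satisfying \eqref{hyp} such that every flat flow starting from $E_0$ has $|E(t)\triangle E|\ge\delta_0$ for some $t>0$.
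\end{prop}

\begin{proof}
There are sets of volume $m$, arbitrarily close to $E$ in $L^1$, with smaller perimeter. By approximation and Lemma \ref{deform} we may take them smooth. Let $E_0$ be one of them, with $|E_0\triangle E|<\min\{\delta,\delta_0\}$. While $|E^k\triangle E|\le\delta_0$, Theorem \ref{thm:LS} gives $\kappa_k\ge c(P(E)-P(E_0))^{1-\theta}$. By \eqref{sums}, the discrete flow leaves this neighbourhood before a time that does not depend on $h\le1$. The exit times stay away from $0$ as $h\to0$, by \eqref{sums} and because $|A_1|\le C\sqrt h$ for smooth $E_0$. The first estimate in \eqref{sums} lets us pass to the limit.
\end{proof}

\section{Regularity and convergence of the flat flow}

In this section $E$ is a regular critical set, $\bar h=1$ and $M=P(E)+1$. We say that $F$ is \emph{$\omega$-close} to $G$ if $F\triangle G\subset\{|\sd_G|\le\omega\}$. A \emph{reference flow} is a classical solution $G(t)=E_{u(t)}\in\Gs$ of \eqref{flow} with volume $m$, defined on an interval of length at most $1$. We write $d(\cdot,t)=\sd_{G(t)}$. On $\{|d|\le r_0\}$ this function is uniformly bounded in $C^2$ with respect to $(x,t)$, and
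\begin{equation}\label{deq}
\bd_td-\Delta d=-\overline H_{G(t)}+O(|d|).
\end{equation}

\subsection{Barriers}

For a function $\Phi(x,t)$, put $\hat n=\nabla\Phi/|\nabla\Phi|$ and
\[
\mathcal M_k\Phi=\big(\bd_t\Phi-\Delta\Phi+\nabla^2\Phi(\hat n,\hat n)+\lambda_k|\nabla\Phi|\big)(\cdot,t_k).
\]

\begin{lemma}\label{barrier}
Let $\Phi$ be of class $C^2$ on $\{|d|\le r_0\}$, with $|\nabla\Phi-\nabla d|\le1/2$. For $j=k-1,k$, assume that $E^j$ is $r_0/4$-close to $G(t_j)$, and let $a_j$ and $b_j$ be the maximum and the minimum of $\Phi(\cdot,t_j)$ on $\bd E^j$. Then
\begin{equation}\label{sandwich}
\{\Phi(\cdot,t_j)<b_j\}\subset E^j\subset\{\Phi(\cdot,t_j)\le a_j\}\qquad\text{within }\{|d(\cdot,t_j)|\le r_0\}.
\end{equation}
If $h$ is small, then
\begin{align*}
a_k-a_{k-1}&\le h\max_{\bd E^k}\mathcal M_k\Phi+C_\Phi h^2(1+\lambda_k^2),\\
b_k-b_{k-1}&\ge h\min_{\bd E^k}\mathcal M_k\Phi-C_\Phi h^2(1+\lambda_k^2).
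\end{align*}
The smallness of $h$ and the constant $C_\Phi$ depend on $\Phi$ only through $\|\Phi\|_{C^2}$.
\end{lemma}

\begin{proof}
Each fibre starts inside $E^j$ and ends outside, and $\Phi$ increases along it. This gives \eqref{sandwich}.

Let $x\in\bd E^k$ be a point where $a_k$ is attained. By \eqref{sandwich}, $x\in\bd^*E^k$ and $H_{E^k}(x)\ge\dv\hat n(x,t_k)$. Hence
\[
s:=g_k(x)\le s^*:=h\big(\lambda_k-\dv\hat n(x,t_k)\big).
\]
By Proposition \ref{regular}, $|s|+|s^*|\le C_\Phi\sqrt h$. If $s\ge0$, some point of $\overline{E^{k-1}}$ is at distance $s$ from $x$. If $s<0$, then $x+|s|\hat n(x,t_{k-1})\in\overline{E^{k-1}}$. In both cases \eqref{sandwich} and Taylor's formula give
\[
\Phi(x,t_{k-1})\le a_{k-1}+s|\nabla\Phi(x,t_{k-1})|+C_\Phi s^2 .
\]
For small $h$ the right-hand side is increasing in $s$ on the relevant range, so we may replace $s$ by $s^*$. Now expand in time and use $|\nabla\Phi|\dv\hat n=\Delta\Phi-\nabla^2\Phi(\hat n,\hat n)$. This gives the first inequality. The second follows by applying the same argument to the complements.
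\end{proof}

\begin{lemma}\label{gronwall}
There is $C_1$ with the following property. Let $\omega$ be small, $h\le h(\omega)$ and $k_0\ge1$. If $E^{k_0}$ is $\omega$-close to $G(t_{k_0})$, then $E^k$ is $C_1\omega$-close to $G(t_k)$ for all $k\ge k_0$ such that $G(t_k)$ is defined.
\end{lemma}

\begin{proof}
We argue by induction. If the claim holds at step $k-1$, then $E^k$ is $r_0/4$-close to $G(t_k)$ by Proposition \ref{regular} i). Apply Lemma \ref{barrier} with $\Phi=d$. Since $|E^k|=|G(t_k)|$, we have $b_k\le0\le a_k$, so $E^k$ is $(a_k-b_k)$-close to $G(t_k)$. By \eqref{deq},
\[
\mathcal M_kd=\lambda_k-\overline H_{G(t_k)}+O(a_k-b_k)\quad\text{on }\bd E^k .
\]
The constant terms cancel when we subtract the two inequalities. Thus
\[
(1-Ch)(a_k-b_k)\le a_{k-1}-b_{k-1}+Ch^2(1+\lambda_k^2).
\]
By \eqref{sums} and Gronwall's lemma, $a_k-b_k\le C(\omega+h)$.
\end{proof}

\subsection{Improvement of closeness}

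\begin{prop}\label{improve}
If $c_0$ is small enough, there are $\varsigma,\omega_0,\delta_1>0$ with the following property. Let $\omega\le\omega_0$, $h\le h(\omega)$, $k_0\ge1$ and $P(E^{k_0})\le P(E)+\delta_1$. Let $G(t)=E_{u(t)}$ be a reference flow on $[t_{k_0},T]$ with $T-t_{k_0}\ge1/2$, and suppose that $E^{k_0}$ is $\omega$-close to $G(t_{k_0})$. Then there exist an index $k_3$ and a function $u'$ such that
\[
0<t_{k_3}-t_{k_0}\le3\omega^\varsigma,\qquad|E_{u'}|=m,\qquad\|u'-u(t_{k_3})\|_*\le\omega^{1/10},
\]
and $E^{k_3}$ is $\omega^{1+\varsigma/3}$-close to $E_{u'}$.
\end{prop}

\begin{proof}
Let $\gamma=1/(48N)$. The exponent $\varsigma\in(0,\gamma]$ is fixed in Step 4. We use the scales
\[
\tau=\omega^\varsigma,\qquad R=\omega^{1-\gamma},\qquad\rho=\omega^{1+\gamma},\qquad r=\omega^{1+2\gamma}.
\]
By Lemma \ref{gronwall}, $E^k$ is $C_1\omega$-close to $G(t_k)$ at all the times considered below.

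\step{1}{A good time} By \eqref{sums}, there is $k_1$ with $0<t_{k_1}-t_{k_0}\le\tau$ and $\|H_{E^{k_1}}\|^2_{L^2}\le C/\tau$. We apply Section \ref{sec:static} to $F=E^{k_1}$ and $G=G(t_{k_1})$, and we write $d_1,\pi_1,\xi_1$ for the objects associated with this $G$. By Lemma \ref{basic} i), $\Ex\le\eps_0$ if $c_0,\delta_1,\omega_0$ are small. Since $\He\le C\omega^2$, Proposition \ref{cacc} gives
\[
\Ex\le C(\omega^2+\tau^{-3/4}\omega^{1/2})\le\omega^{1/4}.
\]

\step{2}{One sheet over most of $\bd G$} Cover $\bd G$ by discs $D_i=B_R(y_i)\cap\bd G$ whose doubles $D_i'$ have bounded overlap. Let $\zeta_i$ be a subordinate partition of unity with $|\nabla^j\zeta_i|\le CR^{-j}$ for $j\le4$. Let $c_i$ be the mean of the height function $v$ on $D_i'$, so that $|c_i|\le C_1\omega$. Put
\[
\mathsf m_i=\mu_{k_1}\big(\{x\in U:\pi_1(x)\in D_i',\ |d_1(x)-c_i|\ge\rho\}\big).
\]
Lemma \ref{basic} iii) and the Poincar\'e inequality give
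\[
\sum_i\mathsf m_i\le C\Ex+\frac C\rho\sum_i\int_{D_i'}|v-c_i|\le C\Ex+\frac{CR}\rho\,\Ex^{1/2}\le C\omega^{1/8-2\gamma}.
\]
Call $i$ \emph{bad} if $\mathsf m_i>\eta r^n/2$, where $\eta$ is the constant of Lemma \ref{clear}, and \emph{good} otherwise. Then
\begin{equation}\label{bad}
\sum_{i\text{ bad}}\Ha^n(D_i)\le C(R/r)^n\omega^{1/8-2\gamma}=C\omega^{1/8-(3n+2)\gamma}\le\omega^{1/16}.
\end{equation}
Let $i$ be good, and let $x_0$ satisfy $|d_1(x_0)|\le r_0/2$, $\pi_1(x_0)\in D_i$ and $|d_1(x_0)-c_i|\ge2\rho$. Then $\mu_{k_1}(B_\rho(x_0))\le\mathsf m_i$, and so
\[
\Theta_{k_1}(x_0,r)\le\eta/2+Mr^{-n}e^{-\rho/r}\le\eta .
\]
By Lemma \ref{clear}, $x_0\notin\bd E^{k_2}$, where $k_2=k_1+l(r,h)$. Between the times $t_{k_1}$ and $t_{k_2}$ the reference flow moves by at most $Cr^2\le\rho$.

Define $c_i^\pm=c_i\pm3\rho$ for good $i$, $c_i^\pm=\pm C_1\omega$ for bad $i$, and $w^\pm=\sum_ic_i^\pm\zeta_i$. We have shown that
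\begin{equation}\label{initial}
w^-\circ\pi_1\le d(\cdot,t_{k_2})\le w^+\circ\pi_1\qquad\text{on }\bd E^{k_2}.
\end{equation}

\step{3}{Caloric barriers} Let $s=t-t_{k_2}$. Using the heat semigroup of $\T^N$, define
\[
W_0^\pm=\vartheta'(d_1)\,w^\pm\circ\pi_1,\qquad W^\pm(\cdot,t)=e^{s\Delta}W_0^\pm,\qquad\Phi^\pm=d-W^\pm .
\]
We drop the signs for the moment. For $j\le4$,
\begin{equation}\label{heat}
|\nabla^jW|\le C\omega(R^2+s)^{-j/2}.
\end{equation}
In particular $|\nabla W|\le C\omega^\gamma\le1/2$, and $\|\Phi\|_{C^2}$ is bounded in terms of $\omega$.

Normal derivatives of $W$ satisfy better bounds. Since $\xi_1\cdot\nabla(w\circ\pi_1)=0$, we have $|\xi_1\cdot\nabla W_0|\le C\omega$. If $K_s$ is the heat kernel, an integration by parts gives
\begin{align*}
\xi_1\cdot\nabla W(x,t)={}&e^{s\Delta}(\xi_1\cdot\nabla W_0)(x)\\
&+\int_{\R^N}\Big[\nabla K_s(x-y)\cdot(\xi_1(x)-\xi_1(y))+K_s(x-y)\dv\xi_1(y)\Big]W_0(y)\ud y .
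\end{align*}
Hence $|\xi_1\cdot\nabla W|\le C\omega$ and $|\nabla(\xi_1\cdot\nabla W)|\le C\omega s^{-1/2}$.

Let $k_3=k_2+\lceil\tau/h\rceil$ and $k_2<k\le k_3$. On $\bd E^k$ we have $|\nabla d-\xi_1|\le C(R^2+s)$. With \eqref{heat} this gives
\[
|\nabla d\cdot\nabla W|\le C\omega,\qquad|\nabla^2W\,\nabla d|\le C\omega s^{-1/2}.
\]
Since $\hat n=\nabla d+O(|\nabla W|)$ and $\nabla^2d\,\nabla d=0$, it follows that
\[
\big||\nabla\Phi|-1\big|\le C(\omega+|\nabla W|^2),\qquad|\nabla^2\Phi(\hat n,\hat n)|\le C\big(\omega s^{-1/2}+|\nabla W|^2(1+|\nabla^2W|)\big).
\]
Using \eqref{deq} and $\bd_tW=\Delta W$, we obtain on $\bd E^k$
\begin{equation}\label{error}
\big|\mathcal M_k\Phi^\pm-\lambda_k+\overline H_{G(t_k)}\big|\le\frac{C\omega}{\sqrt s}+\frac{C\omega^3}{(R^2+s)^2}+C(1+|\lambda_k|)\Big(\omega+\frac{\omega^2}{R^2+s}\Big).
\end{equation}
Multiply by $h$ and sum over $k_2<k\le k_3$. By the Cauchy--Schwarz inequality and \eqref{sums}, the right-hand sides add up to at most
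\[
C\big(\omega\sqrt\tau+\omega^3R^{-2}+\omega^2R^{-1}\big)\le C\omega^{1+\varsigma/2}.
\]
Let $a_k=\max_{\bd E^k}\Phi^+(\cdot,t_k)$ and $b_k=\min_{\bd E^k}\Phi^-(\cdot,t_k)$. By \eqref{initial}, $a_{k_2}\le0\le b_{k_2}$. We apply Lemma \ref{barrier} to $\Phi^+$ and $\Phi^-$ and subtract, so that the terms $\lambda_k-\overline H_{G(t_k)}$ cancel. For $h\le h(\omega)$ we get
\[
a_{k_3}-b_{k_3}\le C\omega^{1+\varsigma/2}.
\]

\step{4}{The new reference set} By \eqref{bad}, we have $0\le W_0^+-W_0^-\le6\rho$ outside a set of volume $C\omega^{1/16}$, and $0\le W_0^+-W_0^-\le C\omega$ everywhere. So at time $t_{k_3}$
\[
0\le W^+-W^-\le6\rho+C\tau^{-N/2}\omega^{1+1/16}\le C\omega^{1+\gamma}.
\]
Put $\Phi=\Phi^+(\cdot,t_{k_3})$, $a=a_{k_3}$ and $b=b_{k_3}-\max(W^+-W^-)(\cdot,t_{k_3})$. By \eqref{sandwich}, within the tubular neighbourhood of $\bd G(t_{k_3})$,
\[
\{\Phi<b\}\subset E^{k_3}\subset\{\Phi\le a\},\qquad a-b\le C\omega^{1+\varsigma/2},\qquad|a|+|b|\le C\omega .
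\]
For $|z|\le C\omega$ the level set $\{\Phi=z\}$ is a normal graph over $\bd E$. As $|E^{k_3}|=m$, there is $z\in[b,a]$ for which it bounds a set $E_{u'}$ of volume $m$. Then $E^{k_3}$ is $2(a-b)$-close to $E_{u'}$, and $2(a-b)\le\omega^{1+\varsigma/3}$ if $\omega_0$ is small.

Finally, $\|u'-u(t_{k_3})\|_{C^0}\le C\omega$. Both $u$ and $W^+$ have evolved for a time at least $\tau$. By \eqref{dep}, the smoothing of the heat semigroup and the implicit function theorem,
\[
\|u(t_{k_3})\|_{C^8}+\|u'\|_{C^8}\le C\tau^{-A}
\]
for some $A=A(N)$. Interpolation gives $\|u'-u(t_{k_3})\|_{C^7}\le C\omega^{1/8}\tau^{-A}$. We conclude by choosing $\varsigma=\min\{\gamma,1/(50A)\}$.
\end{proof}

\begin{theorem}[$\eps$-regularity]\label{epsreg}
Let $E$ be a regular critical set and $t_0\in(0,1/4)$. There is $\delta>0$ with the following property. Let $E(t)$ be a flat flow of volume $m$, obtained from discrete flows with $h_i\to0$ and $P_{h_i}(E_0)\le M$. Suppose that there are $k_i\ge1$ with $k_ih_i\to s$ and
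\[
|E_{h_i}^{k_i}\triangle E|\le\delta,\qquad P(E_{h_i}^{k_i})\le P(E)+\delta .
\]
Then, for $t\in[s+t_0,s+1)$, the sets $E(t)$ belong to $\Gs$ and form a classical solution of \eqref{flow}.
\end{theorem}

\begin{proof}
Define $\omega_{j+1}=\omega_j^{1+\varsigma/3}$, where $\omega_1\le\omega_0$ is so small that
\[
\sum_j3\omega_j^\varsigma\le t_0/2,\qquad(1+C)\sum_j\omega_j^{1/10}\le c_0/2 .
\]
Here $C$ is the constant in \eqref{dep}. We take $\delta\le\delta_1$ and fix a large $i$.

\step{1}{Starting the iteration} By Lemma \ref{basic} i) with $G=E$, we have $\mu_{k_i}(\{|\sd_E|\ge\omega_1/2\})\le C\delta\omega_1^{-2}$. If $|\sd_E(x_0)|\ge\omega_1$, it follows that
\[
\Theta_{k_i}(x_0,r)\le r^{-n}\big(C\delta\omega_1^{-2}+Me^{-\omega_1/(2r)}\big).
\]
Choose first $r$ and then $\delta$ small, so that this is at most $\eta$ and the waiting time in Lemma \ref{clear} is at most $t_0/4$. For $k=k_i+l(r,h_i)$ we get $\bd E^k\subset\{|\sd_E|<\omega_1\}$. Also $|E^k\triangle E|\le\delta+Cr$, by \eqref{sums}. Each connected component of $\{|\sd_E|\ge\omega_1\}$ has volume at least $c$. Hence $E^k$ is $\omega_1$-close to $E$, provided $r$ and $\delta$ are small.

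\step{2}{Iteration} Let $T=t_{k_i}+1$. We apply Proposition \ref{improve} repeatedly, starting from the stationary reference flow $E$. After each application, the new reference flow is the classical solution issuing from $E_{u'}$ at time $t_{k_3}$, continued up to time $T$. By \eqref{dep}, the $j$-th application changes the reference flow by at most $C\omega_j^{1/10}$ in $\|\cdot\|_*$, at all later times. So all these flows stay in $\Gs$, and all of them start before $t_{k_i}+3t_0/4$.

For any given $j$, we can perform $j$ applications once $i$ is large enough. By Lemma \ref{gronwall}, the discrete flow is then $C_1\omega_{j+1}$-close to a reference flow at all times $t_k\in[t_{k_i}+3t_0/4,T]$. We let $i,j\to\infty$ along a diagonal sequence. By Proposition \ref{classical}, a subsequence of these reference flows converges to a classical solution in $\Gs$. This solution coincides with $E(t)$.
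\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We may assume $t_0<1/4$. Let $\delta'$ be given by Theorem \ref{epsreg} for the time $t_0/2$. We may assume that $\eps\le\min\{\delta',\sigma/2\}$. Let $\delta\le\min\{\delta',1\}$ be given by Theorem \ref{thm:discrete}. The sets $(E_0)_{\sqrt h}$ decrease to $\overline{E_0}$ as $h\to0$, so \eqref{hyp} implies condition a) for small $h$. Hence
\[
|E_h^k\triangle E|\le\eps,\qquad P(E_h^k)\le P(E)+\delta\qquad\text{for all }k\ge1 .
\]
Thus Theorem \ref{epsreg} applies for every $s\ge0$, and $E(t)=E_{u(t)}\in\Gs$ solves \eqref{flow} for $t\ge t_0/2$. By \eqref{dep}, $u(t)$ is bounded in every $C^j$, uniformly for $t\ge t_0$.

The estimates of Theorem \ref{thm:discrete} are uniform in $h$, so they pass to the limit:
\[
|E(t)\triangle E(t')|\le C\Ra(t)\quad(t'\ge t),\qquad P(E(t))\le P(E)+C\Ra(t).
\]
By interpolation, $u(t)$ converges to some $u_\infty$ in every $C^j$, at the rate $\Ra(t)^{1/2}$. The limit set satisfies $P(E_\infty)\le P(E)$ and $|E_\infty\triangle E|\le\sigma/2$. So $P(E_\infty)=P(E)$, and $E_\infty$ is itself a local minimizer, hence critical. If $E$ is strictly stable, Theorem \ref{AFM} shows that $E_\infty$ is a translate of $E$.
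\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{regular}]
Write $g=g_k$ and $J(F)=P(F)+\frac1h\Di(F,E^{k-1})\ge0$.

\step{1}{Exact penalization} Let $\Lambda=K/\sqrt h$, and let $F$ minimize $J(F)+\Lambda\big||F|-m\big|$ among all sets. The minimum is at most $M$. So, for large $K$, Lemma \ref{deform} applies to $F$. If $|F|\ne m$, minimality gives $|j'(0)|=\Lambda$. Take $s=\pm c\sqrt h$, with $|s|\le s_0$ and with sign opposite to that of $j'(0)$. Then
\[
0\le j(s)\le M-cK+Cc^2,
\]
which is impossible for large $K$. Hence $|F|=m$, and $E^k$ also minimizes the penalized functional.

\step{2}{Proof of i) and ii)} Let $x\in E^k$ with $g(x)\ge4K\sqrt h$, and put $V(r)=|E^k\cap B_r(x)|$. For almost every $r\le c\sqrt h$, comparison with $E^k\setminus B_r(x)$ gives
\[
\mu_k(B_r(x))+\frac{g(x)}{4h}V(r)\le V'(r).
\]
By the isoperimetric inequality, $cV^{n/N}\le2V'$. Hence $V(r)\ge cr^N$. Since $V'(r)\le Cr^n$, taking $r$ of order $\sqrt h$ yields $g(x)\le C\sqrt h$. The same argument for the complement shows that $g\ge-C\sqrt h$ outside $E^k$. This proves i).

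On a ball of radius $c\sqrt h$ that meets $\bd E^k$ we now have $|g|/h\le C/\sqrt h$, while on any other ball there is nothing to prove. So ii) follows from Step 1.

\step{3}{Proof of iii)} The Euler--Lagrange equation holds with $\lambda_k=j'(0)$, where $j$ is associated with $F=E^k$ in Lemma \ref{deform}. That lemma gives $|\lambda_k|\le C\Lambda_k$, and Step 1 gives $|\lambda_k|\le\Lambda$. Since $g$ is Lipschitz, $\bd^*E^k$ is of class $C^{2,\alpha}$, and the equation holds there classically.
\end{proof}

\end{document}
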